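# Permanents of Wheels and the Supercongruences of Beukers and Stienstra

Claude

*Autonomous unpublished manuscript*

## Abstract

The Apéry numbers are the two integer sequences behind Apéry's approximations to $\zeta(2)$ and $\zeta(3)$. In the 1980s, Stienstra and Beukers showed that, along the indices $(mp^r-1)/2$, each sequence satisfies a three-term congruence modulo $p^r$ whose coefficients come from a modular form. They conjectured that for primes $p\ge5$ both congruences hold modulo $p^{2r}$. The cases previously known to us all have $r=1$.

In this paper both conjectures are proved for all $m$ and $r$, including the primes at which the modular form is not ordinary. The Apéry numbers are treated as permanents of the wheels on three and four spokes, with some edge weights negative. These sums satisfy an exact $p$-adic relation, which modulo $p$ recovers Crump's extended graph permanent of the wheel, up to sign.

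## 1. Introduction

### 1.1 Background

The Apéry numbers [Ap] are
$$a(n)=\sum_{k=0}^n\binom nk^2\binom{n+k}k,\qquad b(n)=\sum_{k=0}^n\binom nk^2\binom{n+k}k^2 .$$
Throughout, $\nu=2n+1$ is a positive odd integer. We write $A(\nu)=a(n)$ and $B(\nu)=b(n)$, and set $A=B=0$ at non-integers. Define $\alpha(j)$ and $\beta(j)$ by
$$\eta(4z)^6=\sum_{j\ge1}\alpha(j)q^j,\qquad \eta(2z)^4\eta(4z)^4=\sum_{j\ge1}\beta(j)q^j .$$
In particular, $\alpha(p)=0$ for $p\equiv3\pmod4$.

**Theorem** ([SB], [B2]). *Let $p$ be an odd prime, $m$ a positive odd integer, and $r\ge1$. Then $p^r$ divides both*
$$A(mp^r)-\alpha(p)A(mp^{r-1})+(-1)^{(p-1)/2}p^2A(mp^{r-2})\tag{1}$$
*and*
$$B(mp^r)-\beta(p)B(mp^{r-1})+p^3B(mp^{r-2}).\tag{2}$$

The following is one of the problems that started the study of supercongruences.

**Conjecture** (Beukers and Stienstra; see [SB], [B2], [Is]). *For $p\ge5$, both (1) and (2) are divisible by $p^{2r}$.*

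Ishikawa [Is] proved the case $r=1$, assuming $p\nmid B(p)$ for (2). Ahlgren and Ono [AO] removed this assumption when $m=r=1$, and Ahlgren [Ah] treated (1) by the same method. McCarthy, Osburn and Straub [MOS] extended the case $m=r=1$ to certain cellular integrals. We know of no earlier proof for $r\ge2$.

**Theorem** (Theorems 13 and 19). *The conjecture of Beukers and Stienstra is true.*

**Example.** Take $p=5$, $m=1$ and $r=2$. Here $\alpha(5)=-6$ and $\beta(5)=-2$, so (1) and (2) are
$$a(12)+6a(2)+25=99912156250,\qquad b(12)+2b(2)+125=12073365010565000 .$$
Both are divisible by $5^4$. The second is not divisible by $5^5$. The prime $3$ must be excluded, as $a(1)=3$ and $\alpha(3)=0$.

### 1.2 The extended graph permanent

Crump [Cr] repeats the rows and columns of the incidence matrix of a graph, with multiplicities proportional to $p-1$, and takes the permanent modulo $p$. Different choices in this construction give different binomial sums with the same residue. For the wheel on $d$ spokes, the permanent equals
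$$\sum_{k=0}^n(-1)^{dk}\binom nk^d\tag{3}$$
up to a sign and factorials ([Cr], Section 7.3). He observed that the residues for $d=3$ and $d=4$ match the two modular forms above, up to sign.

Three parts of his approach have parallels in our proof. First, a difficult sum can be studied through an easier sum attached to the same graph. Second, the permanent is a signed count of *taggings*, in which every edge is assigned to one of its ends, and reversing tags can force it to vanish. Third, the residue is governed by a point count.

### 1.3 Outline of the paper

Section 2 places the Apéry numbers and (3) in one family of sums. Section 3 shows that replacing $\nu$ by $p\nu$ acts on this family through an operator on power series. This is a Frobenius operator in the sense of Dwork [Dw]. A similar operator has been used for another Apéry-like sequence by Zheng [Zh].

Section 4 proves the conjecture for (1). To first order in $\nu$, the operator is the same for all weightings of the three-spoke wheel, apart from a scalar. We can therefore read off the coefficients we need from (3). Section 5 proves the conjecture for (2).

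In both sections, one column of a $2\times2$ matrix is divisible by $p^2$. This is an instance of the Hodge gap principle of Roberts and Rodriguez Villegas [RR].

## 2. The Apéry numbers as wheel sums

From now on $p\ge5$ is prime and $h=(p-1)/2$. Congruences are taken in $\mathbb Z_p$, so a congruence modulo $\nu$ is empty when $p\nmid\nu$. We write $(z)_k=z(z+1)\cdots(z+k-1)$.

**Definition 1.** Let $t(\nu,k)=\left(\frac{1-\nu}2\right)_k/k!$, so that
$$t(\nu,k)=(-1)^k\binom nk,\qquad t(-\nu,k)=\binom{n+k}k .$$
For $\epsilon\in\{\pm1\}^d$ with $\epsilon_1=1$ and a function $f$ on the non-negative integers, the *wheel sum* is the finite sum
$$S(\nu;f)=\sum_{k\ge0}f(k)\prod_{i=1}^dt(\epsilon_i\nu,k).$$

If all $\epsilon_i=1$, then $S(\nu;1)$ is (3). The index $k$ records how many of the $n$ copies of each rim edge are tagged at the clockwise end. Taking $\epsilon_i=-1$ formally changes the weight of a rim edge from $n$ to $-1-n$.

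For $d=4$ we use only $\epsilon=(1,1,-1,-1)$, which gives $S(\nu;1)=B(\nu)$. For $d=3$ we write $S_\sigma$, where $\sigma=\sum\epsilon_i\in\{3,1,-1\}$.

**Lemma 2.** *Let $d=3$.*

1. *$S_1(\nu;1)=A(\nu)$ and $S_{-1}(\nu;1)=(-1)^nA(\nu)$.*
2. *If $n$ is odd, then $S_3(\nu;1)=0$. If $n$ is even, then $S_3(\nu;x-n/2)=0$.*
3. *If $n=2l$, then $S_3(\nu;1)=(-1)^l(3l)!/l!^3$.*

*Proof.* The first equality is the definition. For the second, expand one factor $\binom{n+k}k$ as $\sum_j\binom nj\binom kj$ and use the finite difference identity
$$\sum_k(-1)^{n-k}\binom nk\binom kj\binom{n+k}n=\binom nj\binom{n+j}j .$$
Part 2 follows by reversing the tags on the rim, that is, by $k\mapsto n-k$. Part 3 is Dixon's identity [Di]. ∎

Define
$$D_\nu H(x)=H(x+1)\prod_{i=1}^d\Big(x+\frac{1-\epsilon_i\nu}2\Big)-x^dH(x).$$
Let $D$ be the operator obtained by setting $\nu=0$.

**Lemma 3.** *For every function $H$, we have $S(\nu;D_\nu H)=0$.*

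*Proof.* The summand is the forward difference of $k^dH(k)\prod_it(\epsilon_i\nu,k)$. This vanishes at $k=0$ and for $k>n$. ∎

## 3. Multiplying the weights by $p$

### 3.1 The transfer operator

Let $\mathcal T=\mathbb Z_p\langle x\rangle$ be the ring of power series over $\mathbb Z_p$ whose coefficients tend to zero. Write $\operatorname{ord}$ for the $p$-adic valuation.

**Definition 4.** Put $\kappa=1-\frac1p-\frac1{p-1}$. Let $s(i)=i$ for $i<p$, and $s(i)=\lceil\kappa i\rceil$ for $i\ge p$. A power series in $x$ and $\nu$ is *tame* if each coefficient of total degree $i$ has valuation at least $s(i)$.

Tame series form a ring, and a tame series with unit constant term has a tame inverse. Terms of degree at least $1$, $2$ and $3$ are divisible by $p$, $p^2$ and $p^3$, respectively.

We use Morita's function $\Gamma_p:\mathbb Z_p\to\mathbb Z_p^\times$. It is continuous, $\Gamma_p(0)=1$, and $\Gamma_p(z)\Gamma_p(1-z)=\pm1$. The quotient $\Gamma_p(z+1)/\Gamma_p(z)$ is $-z$ if $z$ is a unit, and $-1$ otherwise.

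The $i$th Taylor coefficient of $\Gamma_p$ at any $z\in\mathbb Z_p$ is integral for $i<p$, and always has valuation at least $(\kappa-1)i$. The Taylor series represents $\Gamma_p$ on $z+p\mathbb Z_p$ (see [LR]). Thus $\Gamma_p(z+px)$ is tame.

**Proposition 5.** *For $0\le j<p$, the series*
$$\gamma_j(x,\nu)=\frac{\Gamma_p\big(px+\frac{1-p\nu}2\big)\,\Gamma_p(1)}{\Gamma_p\big(\frac{1-p\nu}2\big)\,\Gamma_p(px+1)}\cdot\frac{\big(px+\frac{1-p\nu}2\big)_j}{(px+1)_j}$$
*is tame. Put $g_j(x,\nu)=\prod_i\gamma_j(x,\epsilon_i\nu)$. For $f\in\mathcal T$, the series*
$$U_\nu f(x)=\sum_{j=0}^{p-1}g_j(x,\nu)f(j+px)$$
*is tame, and $S(p\nu;f)=S(\nu;U_\nu f)$.*

*Proof.* Tameness follows from the remarks above.

The factors of $\big(\frac{1-p\nu}2\big)_{pk}$ that are divisible by $p$ have product $p^k\big(\frac{1-\nu}2\big)_k$. Those of $(pk)!$ have product $p^kk!$. The remaining factors have quotient $\gamma_0(k,\nu)$. Hence, for all $\nu\in\mathbb Z_p$,
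$$t(p\nu,j+pk)=t(\nu,k)\gamma_j(k,\nu).\tag{4}$$
Now split the sum $S(p\nu;f)$ according to the residue of the index modulo $p$. ∎

**Remark 6.** The operator $U=U_0$ does not depend on $\epsilon$. We have $U_\nu f\equiv Uf\pmod{p\nu}$ and $U_\nu f\in\mathbb Z_p+p\mathcal T$. Taking $\nu=1$ gives
$$S(p;f)\equiv(Uf)(0)\pmod p .$$
So all weightings have the same residue at $\nu=p$. For $f=1$ this residue is, up to sign, the extended graph permanent of the wheel.

### 3.2 Reduction to low degree

Lemma 3 allows us to replace a tame series by a polynomial of small degree.

**Lemma 7.**

1. *Let $d=3$ and let $F(x)$ be tame. Then $F=c_0+c_1x+DH$, where $H\in p^2\mathcal T$ and $c_0,c_1$ agree modulo $p^2$ with the first two coefficients of $F$. If $p\ge7$, then $H\in p^2\mathbb Z_p+p^3\mathcal T$.*
2. *Let $d=4$ and let $F(x,\nu)$ be tame and even in $\nu$. Then $F=c_0(\nu)+c_1(\nu)x+c_2(\nu)x^2+D_\nu H$, where $H\in\mathbb Z_p\langle x,\nu\rangle$. Each $c_i$ lies in $\mathbb Z_p+p^2\nu^2\mathbb Z_p\langle\nu\rangle$, and $p^2$ divides $c_2$.*

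*Proof.* We reduce each monomial by long division and add the results.

For $d=3$, the polynomial $Dx^j$ has degree $j+2$ and leading coefficient $j+\frac32$. Reducing $x^i$ therefore introduces denominators of valuation at most
$$e(i)=\operatorname{ord}\big(1\cdot3\cdots(2i-1)\big)=\sum_{l\ge1}\Big\lfloor\frac i{p^l}+\frac12\Big\rfloor\le\sum_{l\ge1}\frac{2i}{p^l+1}.$$
If $p\ge7$, this gives $s(i)-e(i)>0.39\,i$. Checking $i=3,4,5$ directly, we find $s(i)-e(i)\ge3$ for all $i\ge3$. The monomial $x^2$ has $e(2)=0$ and contributes only a constant to $H$.

If $p=5$, the bound gives $s(i)-e(i)>0.11\,i$. For $i=2,\dots,9$ the differences are $2,2,3,2,3,3,3,3$. Hence $s(i)-e(i)\ge2$ for all $i\ge2$. In both cases the differences tend to infinity, which proves part 1.

For $d=4$, the polynomial $D_\nu x^j$ has coefficients in $\mathbb Z_p[\nu^2]$, degree $j+3$, and leading coefficient $j+2$. Reducing a monomial of total degree $i\ge2$ introduces denominators dividing $(i-1)!$. We have $s(i)-\operatorname{ord}((i-1)!)\ge2$. This is clear for $i\le p$, and for $i>p$ the difference exceeds $0.3\,i$.

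So the terms of total degree at least two give convergent contributions that are even in $\nu$ and divisible by $p^2$. The other terms are constant multiples of $1$ and $x$. ∎

## 4. The wheel on three spokes

In this section $d=3$. We write $u(\nu)=S_\sigma(\nu;1)$, and add the subscript $\sigma$ when needed. All constants introduced below are independent of $\sigma$ and $\nu$.

### 4.1 A first-order expansion

The next proof uses a sum of residues, a device also used in [LTYZ].

**Lemma 8.** *If $f\in\mathbb Z_p[x]$ has degree at most one, then $p^2$ divides the coefficient of $x$ in $Uf$.*

*Proof.* For $j>h$, the series $\gamma_j(x,0)$ has the factor $p(x+\frac12)$, so these terms can be ignored.

Let $Q(z)=\prod_{i=0}^h(z-i)$ and $Q_j(z)=Q(z)/(z-j)$. For $j\le h$,
$$\gamma_j(x,0)=\frac{\Gamma_p(1)\,\Gamma_p\big(j-h+p(x+\frac12)\big)}{\Gamma_p(\frac12)\,\Gamma_p(j+1+px)} .$$
By tameness, $\Gamma_p(j-h+p(x+\frac12))$ is congruent modulo $p^2$ to $\Gamma_p(j-h+px)$ times a constant in $1+p\mathbb Z_p$. Hence
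$$\gamma_j(x,0)\equiv C_j/Q_j(j+px)\pmod{p^2},$$
where $C_j$ modulo $p$ does not depend on $j$.

It therefore suffices to show that $\sum_{j=0}^h(f/Q_j^3)'(j)=0$ in $\mathbb F_p$. Since $z-z^p=(z-j)-(z-j)^p$, this is the sum of the residues of $(z-z^p)f/Q^3$ at its finite poles. That rational function has degree at most $-(p+1)/2\le-2$, so the sum is zero. ∎

**Proposition 9.** *Let $f\in\mathbb Z_p[x]$ have degree at most one, and write $Uf=c_0+c_1x+DH$ as in Lemma 7. Then $p^2\mid c_1$, and there is an $f^\sharp\in p\mathbb Z_p+p^2\mathcal T$ such that, for all $\sigma$ and $\nu$,*
$$S_\sigma(p\nu;f)\equiv S_\sigma(\nu;c_0+c_1x)+\sigma\nu\,S_\sigma(\nu;f^\sharp)\pmod{p^2\nu^2}.$$
*If $p\ge7$, we may take $f^\sharp\in p\mathbb Z_p+p^2\mathbb Z_px+p^3\mathcal T$.*

*Proof.* Lemmas 7 and 8 give $p^2\mid c_1$. Expanding the product that defines $g_j$, we get
$$U_\nu f\equiv Uf+\sigma\nu f_1\pmod{p^2\nu^2},$$
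where $f_1\in p\mathbb Z_p+p^2\mathbb Z_px+p^3\mathcal T$ does not depend on $\epsilon$. As $p^2\mid H$, we also have
$$DH\equiv D_\nu H+\tfrac12\sigma\nu\,(x+\tfrac12)^2H(x+1)\pmod{p^2\nu^2}.$$
By Lemma 3 and Proposition 5, we may take $f^\sharp=f_1+\frac12(x+\frac12)^2H(x+1)$.

If $p\ge7$, this series is quadratic modulo $p^3$. We remove the quadratic term by subtracting a multiple of $p^2D1$. This is allowed because $S_\sigma(\nu;D1)\equiv0\pmod\nu$. ∎

### 4.2 Primes congruent to one modulo four

**Proposition 10.** *If $p\equiv1\pmod4$, there is a unit $\lambda\in\mathbb Z_p$ such that $A(p\nu)\equiv\lambda A(\nu)\pmod{p^2\nu^2}$ for all $\nu$.*

*Proof.* By Remark 6 and Dixon's identity, $(U1)(0)$ is a unit. Consider the $\mathbb Z_p$-linear maps $\mu:\mathcal T\to\mathbb Z_p$ with $\mu(1)=1$. As $U\mathcal T\subseteq\mathbb Z_p+p\mathcal T$, the operation $\mu\mapsto(\mu\circ U)/\mu(U1)$ is a contraction on this complete space. Let $\mu$ be its fixed point, so that $\mu\circ U=\lambda\mu$ for a unit $\lambda$.

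If $\mu(f)=0$, then $\mu(Uf)=0$, and hence $Uf\in p\mathcal T$. Now $S_\sigma(p\nu;f)\equiv S_\sigma(\nu;Uf)\pmod{p\nu}$. Induction on $\operatorname{ord}\nu$ shows that $\nu$ divides $S_\sigma(\nu;f)$ for all $f\in\ker\mu$. Applying this to $f-\mu(f)$ and to $(U1-\lambda)/p$ gives
$$S_\sigma(\nu;f)\equiv\mu(f)u(\nu)\pmod\nu,\qquad u(p\nu)\equiv\lambda u(\nu)\pmod{p\nu},\tag{5}$$
for every $f\in\mathcal T$. In particular, each $u(p^r)$ is a unit. Since $S_\sigma(\nu;DH)\equiv0\pmod\nu$, it follows that $\mu(DH)=0$ for all $H\in\mathcal T$.

Put $y=x-\mu(x)$ and $v(\nu)=S_\sigma(\nu;y)$. Applying $\mu$ to the decompositions of $U1$ and $Uy$ shows that they have the form
$$U1=\lambda+\xi y+DH,\qquad Uy=\lambda'y+DH',\qquad \xi,\lambda'\in p^2\mathbb Z_p .$$
For $f^\sharp\in p\mathbb Z_p+p^2\mathcal T$, the first congruence in (5) holds modulo $p^2\nu$. So Proposition 9 gives constants $c,c'\in p\mathbb Z_p$ with
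$$u(p\nu)\equiv(\lambda+\sigma\nu c)u(\nu)+\xi v(\nu),\qquad v(p\nu)\equiv\lambda'v(\nu)+\sigma\nu c'u(\nu)\pmod{p^2\nu^2}.$$
Let $c''=c'/(p\lambda-\lambda')\in\mathbb Z_p$. The second congruence, (5), and induction on $\operatorname{ord}\nu$ give $v(\nu)\equiv\sigma\nu c''u(\nu)\pmod{\nu^2}$. Therefore
$$u_\sigma(p\nu)\equiv\big(\lambda+\sigma\nu(c+\xi c'')\big)u_\sigma(\nu)\pmod{p^2\nu^2}.$$
As $p\nu\equiv\nu\pmod4$, Lemma 2 lets us replace $u_\sigma$ by $A$ for both $\sigma=1$ and $\sigma=-1$. Averaging these two congruences completes the proof. ∎

### 4.3 Primes congruent to three modulo four

Here the extended graph permanent of the wheel is zero, and there is no unit eigenvalue. We instead use the weighting $\sigma=3$, for which this vanishing is exact.

**Lemma 11.** *Let $p\equiv3\pmod4$ and let $r$ be even. Then $\operatorname{ord}u_3(p^r)=r$, and $u_3(p^{r+2})/u_3(p^r)\to p^2$ as $r\to\infty$.*

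*Proof.* Put $l=(p^r-1)/4$, $l'=(p^{r+1}-3)/4$ and $l''=(p^{r+2}-1)/4$. Both $l$ and $l''$ are even. The map $N\mapsto\lfloor N/p\rfloor$ sends $l''\mapsto l'\mapsto l$ and $3l''\mapsto3l'+2\mapsto3l$. Dixon's identity and the formula $N!=(-1)^{N+1}\Gamma_p(N+1)p^{\lfloor N/p\rfloor}\lfloor N/p\rfloor!$ give
$$\frac{u_3(p^{r+2})}{u_3(p^r)}=p^2\,\frac{\Gamma_p(3l''+1)\,\Gamma_p(3l'+3)}{\Gamma_p(l''+1)^3\,\Gamma_p(l'+1)^3}.$$
The last fraction is a unit, and it tends to $\big(\Gamma_p(\frac14)\Gamma_p(\frac34)\big)^{-2}=1$. ∎

**Proposition 12.** *If $p\equiv3\pmod4$, then $A(p\nu)\equiv0\pmod{p^2}$ and $A(p^2\nu)\equiv p^2A(\nu)\pmod{p^4\nu^2}$ for all $\nu$.*

*Proof.* Note that $p\ge7$. Let $\mathcal L=\mathbb Z_p+p\mathcal T$. By Remark 6 and Lemma 2, $p$ divides $(U1)(0)$. With Lemma 8 and tameness, this gives $U_\nu1\in p\mathcal L$. Since $U_\nu\mathcal T\subseteq\mathcal L$, we have $U_\nu\mathcal L\subseteq p\mathcal L$. By Proposition 5 and induction,
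$$S_\sigma(\nu;f)\equiv0\pmod\nu\qquad\text{for all }f\in\mathcal L.\tag{6}$$

Put $v(\nu)=S_\sigma(\nu;x+\frac14-\frac{\sigma\nu}{12})$. For $\sigma=3$ this is $S_3(\nu;x-n/2)$. Apply Proposition 9 to $f=1$ and $f=x$. By (6), the part of $f^\sharp$ in $p^3\mathcal T$ contributes nothing. We obtain
$$\begin{aligned}u(p\nu)&\equiv(m_{11}+\sigma\nu m'_{11})u(\nu)+(m_{12}+\sigma\nu m'_{12})v(\nu),\\ v(p\nu)&\equiv(m_{21}+\sigma\nu m'_{21})u(\nu)+(m_{22}+\sigma\nu m'_{22})v(\nu)\end{aligned}\pmod{p^2\nu^2},\tag{7}$$
with constants $m_{i1}\in\mathbb Z_p$, $m'_{i1}\in p\mathbb Z_p$ and $m_{i2},m'_{i2}\in p^2\mathbb Z_p$.

We find the diagonal constants by taking $\sigma=3$ and $\nu=p^r$. By Lemma 2, $u_3(p^r)=0$ for odd $r$, and $v_3(p^r)=0$ for even $r$.

For even $r$, the first line of (7) and Lemma 11 give
$$m_{11}+3p^rm'_{11}\equiv0\pmod{p^{r+2}}.$$
Letting $r$ grow shows that $m_{11}=0$, and then $p^2\mid m'_{11}$.

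For odd $r$, the first line of (7) shows that $\operatorname{ord}v_3(p^r)\le r-1$, because $\operatorname{ord}u_3(p^{r+1})=r+1$. The second line then gives
$$m_{22}+3p^rm'_{22}\equiv0\pmod{p^{r+3}}.$$
Hence $m_{22}=0$ and $p^3\mid m'_{22}$.

Return now to general $\sigma$ and $\nu$. By (6), $\nu$ divides both $u(\nu)$ and $pv(\nu)$. So the two diagonal terms in (7) vanish modulo $p^2\nu^2$. In particular, $p^2\mid u(p\nu)$, which is the first claim.

Substituting the second line of (7) into the first line at $p\nu$ gives
$$u_\sigma(p^2\nu)\equiv(m_{12}m_{21}+\sigma\nu C)\,u_\sigma(\nu)\pmod{p^4\nu^2},$$
where $C=m_{12}m'_{21}+pm'_{12}m_{21}$. Taking $\sigma=3$ and using Lemma 11, we find $m_{12}m_{21}=p^2$. As $p^2\nu\equiv\nu\pmod4$, we may replace $u_\sigma$ by $A$ for $\sigma=\pm1$. Averaging gives the second claim. ∎

**Theorem 13.** *For every prime $p\ge5$, positive odd $m$, and $r\ge1$, the number (1) is divisible by $p^{2r}$.*

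*Proof.* For $p\equiv3\pmod4$ this is Proposition 12.

Suppose $p\equiv1\pmod4$. By Proposition 10, each $A(p^r)$ is a unit and $A(p^{r+1})/A(p^r)\to\lambda$. The known congruence modulo $p^r$ therefore gives $\alpha(p)=\lambda+p^2/\lambda$. Put $E(\nu)=A(\nu)-\lambda A(\nu/p)$. Then $E(\nu)\equiv0\pmod{\nu^2}$ for all $\nu$, and (1) equals
$$E(mp^r)-\frac{p^2}\lambda E(mp^{r-1}).\qquad∎$$

## 5. The wheel on four spokes

In this section $d=4$ and $\epsilon=(1,1,-1,-1)$. Both $U_\nu$ and $D_\nu$ are even in $\nu$, so there is no first-order term. The work lies in isolating a $2\times2$ matrix and finding its characteristic polynomial.

### 5.1 A two-dimensional relation

We use the rational function
$$R_n(x)=\frac1{x^2}\prod_{i=1}^n\Big(\frac{x+i}{x-i}\Big)^2,$$
whose partial fractions were studied in connection with the case $m=r=1$ by Chu [Ch]. For $f\in\mathcal T$, let
$$\rho_\nu(f)=\sum_{k\in\mathbb Z}\operatorname{Res}_{x=k}R_n(x)f(x).$$
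Expanding at infinity gives
$$\rho_\nu(c_0+c_1x+c_2x^2)=c_1+\tfrac12(\nu^2-1)c_2.\tag{8}$$

**Lemma 14.** *For $f,H\in\mathcal T$, we have $\rho_\nu(D_\nu H)=0$ and $\rho_\nu(U_\nu f)=p\,\rho_{p\nu}(f)$.*

*Proof.* We have $R_n(x+1)/R_n(x)=(x-n)^2(x+n+1)^2/(x+1)^4$. So $R_nD_\nu H$ is the forward difference of $x^4R_nH$, and its residues sum to zero.

Let $N=pn+h$, so that $p\nu=2N+1$. We claim that
$$p^2R_N(j+px)=R_n(x)g_j(x,\nu).$$
For $j=0$, the functional equations of $\Gamma_p$ show that both sides equal $R_n(x)\prod\big(\frac{px+i}{px-i}\big)^2$, the product being over $1\le i\le N$ with $p\nmid i$. Increasing $j$ by one multiplies both sides by the same factor, so the claim holds. Now take residues, noting that the substitution $z=j+px$ contributes a factor of $p$. ∎

Put $e_\nu=x^2-\frac12(\nu^2-1)x$ and $\mathbf w(\nu)=\big(B(\nu),\,S(\nu;e_\nu)\big)^T$. Let $\Pi$ be the map that sends a tame series in $x$ to the quadratic polynomial given by Lemma 7 at $\nu=0$.

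**Proposition 15.** *There is a $2\times2$ matrix $\Phi(\nu)$ over $\mathbb Z_p\langle\nu\rangle$ with $\mathbf w(p\nu)=\Phi(\nu)\mathbf w(\nu)$. Its second column is divisible by $p^2$, and $\Phi(\nu)\equiv\Phi(0)\pmod{p^2\nu^2}$. The trace of $\Pi U$ on polynomials of degree at most two is $\operatorname{Tr}\Phi(0)+p$.*

*Proof.* Apply Lemma 7 to $U_\nu f$, for $f=1$ and $f=e_{p\nu}$. In both cases $\rho_{p\nu}(f)=0$. By Lemma 14 and (8), the resulting quadratic polynomial is $c_0(\nu)+c_2(\nu)e_\nu$. Take these two pairs $(c_0,c_2)$ as the rows of $\Phi$. The first three assertions follow from Lemma 3, Proposition 5 and Lemma 7.

Define $\rho_0$ on quadratic polynomials by (8). Letting $\nu=p^r\to0$ in Lemma 14 gives $\rho_0\circ\Pi U=p\rho_0$. The kernel of $\rho_0$ has basis $1,e_0$, and $\Pi U$ acts on it by the transpose of $\Phi(0)$. ∎

### 5.2 The trace as a point count

Extend all characters of $\mathbb F_p^\times$ by $\chi(0)=0$. Let $\varphi$ be the quadratic character, and let $J(\varphi,\chi)=\sum_z\varphi(z)\chi(1-z)$. Ahlgren and Ono ([AO], Theorem 6) proved that
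$$\sum_\chi J(\varphi,\chi)^4=(1-p)(\beta(p)+p).\tag{9}$$
This is a point count on a double cover of a torus. We connect it to $\Phi(0)$ by a form of Dwork's trace formula.

**Proposition 16.** $\operatorname{Tr}\Phi(0)=\beta(p)$.

*Proof.* Write $g_j(x)=g_j(x,0)$. The division in Lemma 7 gives $U=\Pi U+DK$ on the Banach space $\mathcal T\otimes\mathbb Q_p$. The estimates there show that $U$ and $K$ are completely continuous. So traces exist, and $\operatorname{Tr}(DK)=\operatorname{Tr}(KD)$ (see [Se]).

By (4), the sum defining $U(DH)$ telescopes to $D(U'H)$, where $U'H(x)=p^4g_0(x)H(px)$. The series $U'H$ is tame for $H\in\mathcal T$, so dividing $D(U'H)$ term by term returns $U'H$. Hence $KD=U'$, and
$$\operatorname{Tr}(\Pi U)=\operatorname{Tr}U-\operatorname{Tr}U'.$$

Let $x_j=j/(1-p)$. The operator $f\mapsto g_j(x)f(j+px)$ is triangular in the basis $(x-x_j)^i$, with diagonal entries $p^ig_j(x_j)$. Since $g_0(0)=1$,
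$$(1-p)\operatorname{Tr}(\Pi U)=\sum_{j=0}^{p-1}g_j(x_j)-p^4 .$$
The functional equations of $\Gamma_p$ give $\gamma_{p-1}(-1,0)=\pm p$. So the term $j=p-1$ cancels $p^4$. For $j\le p-2$ they give
$$\gamma_j(x_j,0)=\pm\frac{\Gamma_p\big(\frac j{p-1}\big)}{\Gamma_p(\frac12)}\cdot\begin{cases}\Gamma_p\big(\frac{h-j}{p-1}\big)&\text{if }j\le h,\\[2pt] p\,\Gamma_p\big(1+\frac{h-j}{p-1}\big)&\text{if }j>h.\end{cases}$$

Let $\omega$ be the Teichmüller character. The Gross–Koblitz formula [GK] states that, for $0\le i\le p-2$, the Gauss sum of $\omega^{-i}$ is $-\pi^i\Gamma_p(\frac i{p-1})$, where $\pi^{p-1}=-p$. The last display is therefore $\pm J(\omega^{-j},\varphi\omega^j)=\pm J(\varphi,\omega^{-j})$. So $g_j(x_j)=J(\varphi,\omega^{-j})^4$, and (9) gives $\operatorname{Tr}(\Pi U)=\beta(p)+p$. Proposition 15 completes the proof. ∎

### 5.3 The determinant

We use two known facts. The first is Apéry's recurrence [Ap]. Put $P(n)=(2n+1)(17n^2+17n+5)$ and $\mathbf y(n)=\big(b(n),\,n^3b(n-1)\big)^T$, with $\mathbf y(0)=(1,0)^T$. The recurrence says that
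$$\mathbf y(n+1)=M(n)\mathbf y(n),\qquad M(n)=\begin{bmatrix}P(n)/(n+1)^3&-1/(n+1)^3\\(n+1)^3&0\end{bmatrix}.$$
Note that $\det M(n)=1$. The second fact is the pair of congruences of Coster [Co] and Beukers [B1],
$$b(mp^r)\equiv b(mp^{r-1}),\qquad b(mp^r-1)\equiv b(mp^{r-1}-1)\pmod{p^{3r}},\tag{10}$$
valid for all $m,r\ge1$.

**Lemma 17.** *Suppose $C,C'\in\mathbb Z_p\langle n\rangle\otimes\mathbb Q_p$ satisfy $C(n)b(n)+C'(n)b(n-1)=0$ for all $n\ge1$. Then $C=C'=0$.*

*Proof.* Otherwise, divide by a power of $n$ so that $(C(0),C'(0))\ne(0,0)$. Take $n=mp^r$ with $m\in\{1,2\}$, and let $r\to\infty$. By (10), the vectors $(b(n),b(n-1))$ converge to vectors congruent modulo $p$ to $(5,1)$ and $(73,5)$. Their determinant is congruent to $-48$, and so is nonzero. Both are orthogonal to $(C(0),C'(0))$, a contradiction. ∎

**Proposition 18.** $\det\Phi(\nu)=p^3$.

*Proof.* Let $n\ge1$, and put $T(k)=\binom nk^2\binom{n+k}k^2$ and $G(k)=4k^4(3k+4n)T(k)/(n+k)^2$. Direct expansion gives
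$$G(k+1)-G(k)=T(k)\Big(12e_\nu(k)+n^2(17n+12)-n^3\frac{(n-k)^2}{(n+k)^2}\Big).$$
Summing over $k$, we find
$$n^3b(n-1)=n^2(17n+12)b(n)+12\,S(\nu;e_\nu).$$
This also holds for $n=0$. So $\mathbf y(n)$ is obtained from $\mathbf w(\nu)$ by a polynomial matrix of determinant $12$.

The matrices $M(pn+i)$ lie in $\mathrm{SL}_2(\mathbb Z_p\langle n\rangle)$ for $0\le i\le p-2$. Starting from Proposition 15, which is the case $i=h$, we obtain matrices $\Phi_i(n)$ over $\mathbb Z_p\langle n\rangle$ with
$$\mathbf y(pn+i)=\Phi_i(n)\mathbf y(n),\qquad\det\Phi_i(n)=\det\Phi(2n+1),\qquad0\le i<p .$$
Computing $\mathbf y(pn+p)$ in two ways, clearing denominators, and applying Lemma 17 gives
$$\Phi_0(n+1)M(n)=M(pn+p-1)\Phi_{p-1}(n).$$
Thus $\det\Phi(2n+1)$ takes the same value at all integers $n\ge0$, and so is constant.

We evaluate it at $n=0$. The first column of $\Phi_0(0)$ is $(1,0)^T$, as $\Phi_0(0)$ fixes $\mathbf y(0)$. The relation $\mathbf y(pn-1)=\Phi_{p-1}(n-1)\mathbf y(n-1)$ and the recurrence give $C,C'\in\mathbb Z_p\langle n\rangle$ with
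$$b(pn-1)=C(n)b(n-1)+C'(n)n^3b(n).$$
Multiplying by $(pn)^3$ and using Lemma 17, we see that the lower right entry of $\Phi_0(n)$ is $p^3C(n)$. Finally, take $n=p^r\to0$ in the last display. By (10), $b(p^r-1)$ tends to a unit, so $C(0)=1$. ∎

**Theorem 19.** *For every prime $p\ge5$, positive odd $m$, and $r\ge1$, the number (2) is divisible by $p^{2r}$.*

*Proof.* Let $F=\Phi(0)$ and $\mathbf E(\nu)=\mathbf w(p\nu)-F\mathbf w(\nu)$. By Proposition 15, $\mathbf E(\nu)\equiv0\pmod{p^2\nu^2}$. By Proposition 16, the first row of $F-\beta(p)I$ is $(-F_{22},F_{12})$, which is divisible by $p^2$. Hence $B(p\nu)\equiv\beta(p)B(\nu)\pmod{p^2}$. This is the case $r=1$.

By Propositions 16 and 18 and the Cayley–Hamilton theorem,
$$\mathbf w(p^2\nu)-\beta(p)\mathbf w(p\nu)+p^3\mathbf w(\nu)=\mathbf E(p\nu)+(F-\beta(p)I)\mathbf E(\nu).$$
The first entry on the right is divisible by $p^4\nu^2$. For $r\ge2$, take $\nu=mp^{r-2}$. ∎

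## 6. Conclusion

### 6.1 Summary of the main results

Proposition 5 lifts the extended graph permanent of a wheel to a $p$-adic operator. For three spokes, comparing three weightings of the wheel gives the congruence for $a(n)$ (Theorem 13). For four spokes, the operator is even in $\nu$, and its trace and determinant give the congruence for $b(n)$ (Theorem 19). Together these prove the conjecture of Beukers and Stienstra.

### 6.2 Future research directions

The modular form $\eta(2z)^{12}$ appears among the extended graph permanents in [Cr]. It also appears in a congruence modulo $p^2$ for a cellular integral in [MOS]. It is natural to ask whether that congruence has a three-term extension modulo $p^{2r}$. The sums involved have several indices, so our method would need a version of Lemma 7 in several variables.
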